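\documentclass{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\F}{\mathbf{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PSh}{\mathbf{PSh}}
\newcommand{\sk}{\mathrm{sk}}
\newcommand{\cosk}{\mathrm{cosk}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\mass}{\mathrm{mass}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Mo}{\mathrm{Mo}}

\title{Lawvere's fourth problem for crossed simplicial groups:\\ Levels in the topoi of skew-simplicial sets}
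\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
What is the least $m$ such that every $l$-skeletal cyclic set is $m$-coskeletal? This number is the \emph{Aufhebung} of $l$ in the sense of Lawvere. Its analogues for simplicial sets and for symmetric simplicial sets are known, and both equal $2l-1$ for $l\ge3$.

We determine the Aufhebung of every level for a class of presheaf topoi that contains these two, as well as the presheaves on every crossed simplicial group. For cyclic sets it is $\max\{l+2,2l-1\}$. In general it is governed by the Moore complex of a simplicial group attached to the site. If this complex is unbounded, the Aufhebung of every $l\ge0$ is infinite. Otherwise the value $2l-1$ holds from an explicit and optimal threshold onwards. This settles the revised form of Lawvere's fourth problem for skew-simplicial sets.
\end{abstract}

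\maketitle
\tableofcontents

\section{Introduction}

\subsection{Levels and Aufhebung}
A \emph{level} of a Grothendieck topos is an essential subtopos. The levels form a complete lattice \cite{KL}, and each level $l$ comes with a skeleton comonad $\sk_l$ and a coskeleton monad $\cosk_l$. Their fixed objects are called \emph{$l$-skeletal} and \emph{$l$-coskeletal}. The \emph{Aufhebung} $a_l$ is the least level $m\ge l$ such that all $l$-skeletal objects are $m$-coskeletal. In the topoi considered here, the levels are the dimensions $-\infty<0<1<\dots<\infty$.

\subsection{The problem and its history}
Kennett, Riehl, Roy and Zaks \cite{KRRZ} computed the Aufhebung for simplicial sets. For cyclic sets they showed that it lies between $2l-1$ and $2l+1$. The fourth of Lawvere's open problems \cite{Law} concerns presheaves on the category $\F$ of non-empty finite sets, and it was solved by Hora, Kamio and Maehara \cite{HKM}.

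Since the two exact answers agree for $l\ge3$, a revised problem $4'$ was proposed in \cite{nLab}. It asks whether skew-simplicial sets in general have the same Aufhebung as simplicial sets. These are the presheaves on a \emph{crossed simplicial group} in the sense of Krasauskas \cite{Kra} and Fiedorowicz--Loday \cite{FL}. Examples are the cyclic, dihedral, paracyclic, quaternionic, hyperoctahedral and braid categories.

\subsection{Contribution}
We work with \emph{skew sites}. These are the extensions $\C\to\B$ of one of eight basic sites $\B$ by a simplicial group $N$ (Definition~\ref{def:skew}). They include $\F$ and all crossed simplicial groups. Define $b_l=b_l(\B)$ by the following table.
\[
\begin{array}{l|cccc}
\B & l=0&l=1&l=2&l\ge3\\ \hline
\text{simplicial, reflexive} &1&2&3&2l-1\\
\F &1&2&4&2l-1\\
\text{cyclic, dihedral, symmetric, reflexosymmetric, Weyl} &2&3&4&2l-1
\end{array}
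\]
Let $T_l$ be the $l$-skeleton of the terminal presheaf, and let $t_l$ be the least $m\ge0$ for which it is $m$-coskeletal. Let $r_l$ be the length of the Moore complex of the stabiliser in $N$ of the base point of $T_l$. Our main theorem (Theorem~\ref{thm:main}) states that, for every skew site and every integer $l\ge0$,
\[
a_l=\begin{cases}
\max\{b_l,\ t_l\}&(r_l=0),\\
\max\{2l-1,\ l+2,\ l+r_l,\ t_l\}&(r_l\ge1).
\end{cases}
\]
The case $\C=\F$ is the main theorem of \cite{HKM}, and the case $\C=\Delta$ is the simplicial theorem of \cite{KRRZ}. The proof assumes neither. The formula has the following consequences (Corollary~\ref{cor:main}).
\begin{itemize}
\item The table gives the Aufhebung of each basic site. In particular, it closes the gap left in \cite{KRRZ} for cyclic sets.
\item For $L\ge3$, we have $a_l=2l-1$ for all $l\ge L$ if and only if the Moore complex of $N$ vanishes in degrees $\ge L$.
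\item The answer to problem $4'$ is negative. A crossed simplicial group has the same Aufhebung as $\Delta$ exactly when $N$ is constant and $\B$ is simplicial or reflexive.
\end{itemize}

Several ingredients come from earlier work. Mass and EZ-partitions are taken from \cite{HKM}, as are Lemma~\ref{lem:two}, the reduction graph, and the idea of starting a filler from two faces. The notion of reduction and the final pigeonhole count go back to \cite{KRRZ}. The cycles of Lemma~\ref{lem:lowerbasic} adapt examples from these two papers, and Lemma~\ref{lem:horn} adapts Moore's horn-filling argument \cite[\S17]{May}.

The new difficulty is that a degenerate element is no longer determined by a partition and a non-degenerate element. We therefore first recover the partition of a filler, by a short argument which replaces the propagative graphs of \cite{HKM}. We then glue the remaining data over a sphere formed by the subsets that meet every class.

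\section{Skew-simplicial sets}

\subsection{Definition and examples of skew sites}
The objects of all our sites are the non-empty finite totally ordered sets. Each is identified with some $[m]=\{0,\dots,m\}$, and $m$ is its \emph{degree}. The morphisms of $\Delta$ are the monotone functions, and those of $\F$ are all functions. We write $A-a$ for $A\setminus\{a\}$ and $\delta^a\colon A-a\to A$ for the inclusion. Presheaves on $\C$ are called \emph{$\C$-sets}. Morphisms act on their elements from the right, $x|_S$ denotes restriction to a subset, and $\C[A]$ is the representable $\C$-set.

A \emph{signed word} on a finite set $A$ is a word in letters $a^{\pm}$ in which each $a\in A$ occurs exactly once. Its \emph{reversal} $w^\dagger$ is obtained by reversing both the order and all the signs. A morphism $A\to B$ in the \emph{Weyl category} $\Delta W$ is a function together with a signed word $w_b$ on each fibre. To precompose it with $\beta$, replace each $a^+$ by the word of $\beta$ over $a$, and each $a^-$ by the reversal of that word.

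\begin{definition}[Basic sites]
For a morphism of $\Delta W$, let $w$ be the concatenation of the $w_b$ in the order of $B$. The simplicial category $\Delta$, the cyclic category $\Lambda$ and the symmetric category $\Delta S$ consist of the morphisms for which $w$ is, respectively, the positive increasing word, a rotation of it, or any positive word. Imposing the same conditions on ``$w$ or $w^\dagger$'' gives the reflexive, dihedral and reflexosymmetric categories. The \emph{basic sites} are these six categories, $\Delta W$, and $\F$.
\end{definition}

A morphism of a basic site is determined by its restrictions to subsets with at most two elements.

\begin{definition}[Skew site]\label{def:skew}
A \emph{skew site of type $\B$}, where $\B$ is a basic site, is a category $\C$ with identity-on-objects functors $\Delta\to\C\to\B$ whose composite is the inclusion. We write the second functor as $\alpha\mapsto\bar\alpha$, and we put $N_A=\{\nu\in\Aut_\C(A)\mid\bar\nu=\mathrm{id}\}$. We require that this functor be full, and that whenever $\alpha,\beta\colon A\to B$ satisfy $\bar\alpha=\bar\beta$, there be a unique $\nu\in N_A$ with $\beta=\alpha\nu$.
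\end{definition}

For $\phi$ in $\Delta$, the equation $\nu\phi=\phi\cdot\phi^*\nu$ makes $N$ a simplicial group, the \emph{kernel} of $\C$. We write $d_a\nu$ for $(\delta^a)^*\nu$. Every morphism of $\C$ has the form $\phi g$ with $\phi$ in $\Delta$ and $g$ an automorphism, since this holds in $\B$. We call a morphism injective or surjective if its underlying function is. Thus bijective morphisms are invertible, surjective ones are split epimorphisms, and every morphism factors uniquely through the inclusion of its image.

\begin{example}[Crossed simplicial groups]
A crossed simplicial group is a category containing $\Delta$, with the same objects, in which every morphism is \emph{uniquely} of the form $\phi g$. We use the classification theorem of \cite{Kra,FL}; see also \cite[\S I.2]{DK}. It says that every crossed simplicial group has a functor to $\Delta W$ which is the identity on $\Delta$, and that the crossed simplicial subgroups of $\Delta W$ are exactly the seven basic sites other than $\F$. By unique factorisation, every crossed simplicial group is therefore a skew site, whose type is its image in $\Delta W$.
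\end{example}

From now on $\C$ is a skew site of type $\B$ with kernel $N$.

\subsection{EZ-decomposition and EZ-partition}
An element $y$ of a $\C$-set $M$ is \emph{non-degenerate} if $y=z\beta$ forces $\beta$ to be injective. Any $x\in M(A)$ has an \emph{EZ-decomposition} $x=y\alpha$, with $y$ non-degenerate and $\alpha$ surjective: take a decomposition in which $y$ has least degree.

\begin{lemma}[EZ-partition]\label{lem:EZ}
The partition $\pi_x$ of $A$ into the fibres of $\alpha$ depends only on $x$. Write $\mass(x)$ for its number of classes.
\begin{enumerate}
\item For non-empty $S\subset A$, the partition $\pi_x|_S$ refines $\pi_{x|_S}$. They are equal if $S$ meets every class, and otherwise $\mass(x|_S)<\mass(x)$.
\item If $B$ is a transversal of $\pi_x$, then $x|_B$ is non-degenerate, and $x=(x|_B)\beta$ for some $\beta$ lying over the retraction $A\to B$ along $\pi_x$.
\end{enumerate}
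\end{lemma}
\begin{proof}
For a transversal $B$ of the fibres of $\alpha$, the morphism $\alpha|_B$ is invertible, which gives (2). If $x=z\gamma$ is any decomposition, then $z(\gamma|_B)$ is non-degenerate, so $\gamma$ is injective on every such $B$. Hence the fibres of $\gamma$ refine those of $\alpha$. This proves that $\pi_x$ is well defined. Applied to $x|_S=y(\alpha|_S)$, it also proves (1).
\end{proof}

We say that $a$ \emph{reduces} $x$ if $\{a\}$ is not a class of $\pi_x$. For $|A|>1$ this is equivalent to $\mass(x\delta^a)=\mass(x)$.

\subsection{Levels in the topos of skew-simplicial sets}
The levels of $\PSh(\C)$ correspond to the idempotent two-sided ideals of $\C$ \cite{KL}. An ideal containing a morphism with an $(m+1)$-element image contains the identity of $[m]$. So the levels are $-\infty<0<1<\dots<\infty$, where $l$ corresponds to the full subcategory of objects of degree at most $l$. Clearly $a_\infty=\infty$. Also $a_{-\infty}=0$, because the empty presheaf is $0$-coskeletal but not terminal. Henceforth $0\le l<\infty$.

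The $l$-skeletal objects form the closure under colimits of the $\C[m]$ with $m\le l$. All their elements have mass at most $l+1$. This property does not characterise them: the terminal cyclic set is not $0$-skeletal.

\begin{lemma}[Top cells]\label{lem:top}
Let $M$ be $l$-skeletal and $y\in M([l])$ be non-degenerate. If $y\alpha=y\alpha'$ for surjections $\alpha,\alpha'\colon A\to[l]$, then $\alpha'=v\alpha$ for an automorphism $v$ with $yv=y$.
\end{lemma}
\begin{proof}
The set $M(A)$ consists of the pairs $(z,\beta)$ with $\beta\colon A\to[m]$, $z\in M([m])$ and $m\le l$, modulo the relations $(z\gamma,\beta)\sim(z,\gamma\beta)$. Call a pair \emph{top} if $m=l$, $z$ is non-degenerate and $\beta$ is surjective. If the left side of a relation is top, then $\gamma$ is injective with domain $[l]$. If the right side is top, then $\gamma$ is surjective onto $[l]$. In both cases $\gamma$ is invertible and both sides are top. So any chain of relations from $(y,\alpha)$ to $(y,\alpha')$ consists of isomorphisms.
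\end{proof}

For $k\ge1$, a \emph{$k$-cycle} in $M$ on a $(k+1)$-element set $P$ is a family $c_p\in M(P-p)$ that is \emph{compatible}, meaning that any two members agree on their common domain. It determines $c|_S$ for every non-empty $S\subsetneq P$. Equivalently, it is a map $\partial\C[P]\to M$, where $\partial\C[P]\subset\C[P]$ consists of the non-surjective morphisms. A \emph{filler} is an $f\in M(P)$ with $f\delta^p=c_p$ for all $p$.

By image factorisation, $(\cosk_mM)(A)$ is the set of compatible families on the subsets of $A$ of size at most $m+1$. By induction on size, $M$ is $m$-coskeletal if and only if every $k$-cycle with $k>m$ has a unique filler. Let $\cd(M)\in\{0,1,\dots,\infty\}$ be the least such $m$.

For a simplicial group $K$, let $\Mo_m(K)=\bigcap_{i<m}\ker d_i\subset K_{[m]}$ be its Moore complex. The \emph{length} of $K$ is the least $r\in\{0,1,\dots,\infty\}$ such that $\Mo_m(K)=1$ for all $m>r$. The group $K_{[m]}$ is generated by $\Mo_m(K)$ and the degenerate elements \cite[\S17]{May}. So $K$ is generated in degrees at most $r$, and it has length $0$ exactly when it is constant.

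\begin{lemma}[Trivial faces]\label{lem:faces}
Let $K$ have length $r$ and let $I\subsetneq A$ with $|I|>r$. If $\nu\in K_A$ satisfies $d_q\nu=1$ for all $q\in I$, then $\nu=1$.
\end{lemma}
\begin{proof}
In degree $m$, the map $x\mapsto x(s_jd_jx)^{-1}$ sends the non-trivial elements of $\bigcap_{i\ne j}\ker d_i$ to non-trivial elements of $\bigcap_{i\ne j+1}\ker d_i$. So for $m>r$ all these groups are trivial. Now fix $a\in A\setminus I$ and consider the subsets $S\ni a$. If $|S|\le r+1$, then $S$ misses a point of $I$, so $\nu$ restricts to $1$ on $S$. For larger $S$ the same follows by induction, because the faces of $S$ that contain $a$ are all but one of its faces.
\end{proof}

\begin{definition}[The invariants $r_l$ and $t_l$]
Let $T_l=\sk_l1$. It has one element in each degree at most $l$, and these generate it. Let $*\in T_l(A)$ be the pullback of its vertex along the morphism $\tau\colon A\to[0]$ of $\Delta$. Let $K^l\subset N$ be the simplicial subgroup of those $\nu$ with $*\nu=*$. We write $r_l$ for the length of $K^l$, and $t_l=\cd(T_l)$.
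\end{definition}

Note that $K^l$ agrees with $N$ in degrees at most $l$, and that every $l$-skeletal object maps to $T_l$. We have $r_0=0$. Indeed, $T_0=\Aut([0])\backslash\C[0]$, and an equation $\tau\nu=g\tau$ forces $\bar g=\mathrm{id}$, so $K^0$ is constant.

For a crossed simplicial group, $T_l$ is the simplicial set of cosets of the crossed simplicial subgroup generated in degrees at most $l$, and $K^l$ is the intersection of this subgroup with $N$.

\subsection{Lower bound for the Aufhebung}

\begin{lemma}[Lifting short cycles]\label{lem:short}
Suppose that all elements of $M$ have mass at most $l+1$, and that $M$ has an unfillable $k$-cycle with $k\le l+2$. Then $a_l\ge k$.
\end{lemma}
\begin{proof}
The map $\sk_lM\to M$ is surjective, and it is bijective in degrees at most $l$. Lift the faces of the cycle arbitrarily. Compatibility is a condition in degree $k-2\le l$, so the lifts form a cycle, which is again unfillable.
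\end{proof}

We use two kinds of test objects.
\begin{itemize}
\item For a subgroup $V\subset\Aut([l])$, let $E_V(A)$ consist of the $V$-orbits $[\alpha]$ of surjections $\alpha\colon A\to[l]$, together with one more element $\bot$. A pullback that is no longer surjective is sent to $\bot$. All masses in $E_V$ are at most $l+1$.
\item For $l\ge1$, let $Y$ be the pushout of $\C[l]\leftarrow\partial\C[l]\to T_l$, where the second map is $\alpha\mapsto*\alpha$. It is $l$-skeletal. If $y$ denotes the new cell, then $Y(A)$ is the disjoint union of $T_l(A)$ and the distinct elements $y\alpha$ with $\alpha$ surjective.
\end{itemize}

\begin{lemma}\label{lem:lowerbasic}
We have $a_l\ge b_l$.
\end{lemma}
\begin{proof}
The tautological cycle in $\partial\C[l+1]$ is unfillable, so $a_l\ge l+1$ by Lemma~\ref{lem:short}.

Next we show that $a_l\ge l+2$ if $\B\supset\Lambda$, or if $\B=\F$ and $l=2$. Form $E_V$ over $\B$ with $V=\Aut_\B([l])$, and regard it as a $\C$-set. Let $P=\Z/(l+3)$. Let $c_p$ be the orbit of a surjection $P-p\to[l]$ in $\Lambda$ having $(p-1)^+(p+1)^+$ as one of its words; for $\F$, take the underlying function. If $q=p\pm1$, then $c_p\delta^q$ is the unique element other than $\bot$, and otherwise it is $\bot$. So $c$ is a cycle.

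A filler $[\alpha]$ would satisfy $\alpha(p-1)=\alpha(p+1)$ for all $p$. For $\F$ and $l=2$ this makes $\alpha$ constant, which is absurd. For $\B\supset\Lambda$, the letters $p-1$ and $p+1$ must moreover have the same sign in $\alpha$, and $p-1$ must precede $p+1$ exactly when this sign is $+$. Following an orbit of $p\mapsto p+2$ gives a contradiction. So Lemma~\ref{lem:short} applies.

Finally, let $l\ge3$. Let $P$ consist of two consecutive intervals $Q$ and $Q'$ of size $l$, and let $\phi,\phi'\colon P\to[l]$ be the monotone surjections collapsing $Q$ and $Q'$ respectively. Put $c_q=y\phi\delta^q$ for $q\in Q$ and $c_{q'}=y\phi'\delta^{q'}$ for $q'\in Q'$. This is a cycle in $Y$, because $c_q\delta^{q'}=*=c_{q'}\delta^q$. If $y\alpha$ were a filler, then $\alpha$ would identify two points of $Q-q$ because of $c_q$, and separate them because of $c_{q'}$. Hence $a_l\ge2l-1$.
\end{proof}

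\begin{lemma}\label{lem:lowerkernel}
If $r_l\ge1$, then $a_l\ge l+\max\{2,r_l\}$.
\end{lemma}
\begin{proof}
Write $K=K^l$ and $r=r_l$. Since $r_0=0$, we have $l\ge1$.

Suppose first that $r=1$. Pull back a non-trivial element of $\Mo_1(K)$ along the map $[l]\to[1]$ that collapses $\{1,\dots,l\}$. This gives $v\ne1$ in $K_{[l]}$ with $d_0v=1$. Put $g=s_1v$, so that $d_0g=1$ and $d_1g=v$. Let $\phi\colon[l+2]\to[l]$ collapse $\{0,1,2\}$. In $E_{\langle v\rangle}$, the elements $[\phi\delta^2g]$ and $[\phi\delta^2]$ have the same faces. So replacing the face at $2$ of $[\phi]$ by $[\phi\delta^2g]$ gives an $(l+2)$-cycle.

Suppose that $[\alpha]$ fills it, and let $\alpha_i\in\Aut([l])$ be the restriction of $\alpha$ to $\{i,3,\dots,l+2\}$ for $i=0,1,2$. The faces at $0$ and $1$ give $\alpha_1=\alpha_2=\alpha_0$, whereas the face at $2$ gives $\alpha_0=\alpha_1v$. This is a contradiction, and Lemma~\ref{lem:short} gives $a_l\ge l+2$.

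Now let $1\ne h\in\Mo_j(K)$ with $j\ge2$. Let $A$ consist of an interval $J$ of size $j$ followed by an interval $J'$ of size $l$. Let $\psi\colon A\to[l]$ collapse $J$, and let $g\in K_A$ be the pullback of $h$ along the map $A\to[j]$ that collapses $J'$. Then $g\ne1$, and $d_qg=1$ for $q\in J$. The distinct elements $y\psi g$ and $y\psi$ of $Y$ have the same faces, since their faces at points of $J'$ all equal $*$. Hence $a_l\ge l+j-1$. This settles the case $r=\infty$.

For $2\le r<\infty$, take $j=r$ and suppose that $a_l<l+r$. Choose $t\in J'$, and form $P$ by inserting a new point $p$ just after $t$. Extend $\psi$ to $\phi\colon P\to[l]$ by $\phi(p)=\psi(t)$. Replacing the face at $p$ of $y\phi$ by $y\psi g$ gives an $(l+r)$-cycle, which has a filler $y\alpha$. Then
\[
\alpha\delta^p=\psi g,\qquad \alpha\delta^q=\phi\delta^q\quad(q\in J\cup\{t\}).
\]
Every pair of points lies in one of these faces, so $\bar\alpha=\phi$. Thus $\alpha=\phi\nu$ with $\nu\in N_P$. The image $*\nu$ of the filler in $T_l$ has the same faces as $*$. Since $t_l\le a_l<l+r$, we get $\nu\in K_P$. But $\nu$ has $r+1$ trivial faces and $d_p\nu=g\ne1$, which contradicts Lemma~\ref{lem:faces}.
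\end{proof}

\section{Computing the Aufhebung}
We prove the matching upper bound, first for the basic sites and then for their extensions.

\subsection{Preparation: Spanning subsets}
Let $\pi$ be a partition of a finite set $P$, and put $d=|P|-|\pi|$. Let $Q(\pi)$ be the union of the non-singleton classes. If $d\ge1$, then $|Q(\pi)|\ge d+1$. Let $\Sigma$ be the poset of proper subsets of $P$ that meet every class. Its maximal members are the sets $P-q$ with $q\in Q(\pi)$.

\begin{lemma}[Spanning subsets]\label{lem:sphere}\leavevmode
\begin{enumerate}
\item If $d\ge2$, then $\Sigma$ is connected.
\item Let $d\ge3$, and let a group $V$ act on a presheaf $X$ on $\Sigma$, freely on each $X(S)$. Then every compatible family in $V\backslash X$ lifts to a compatible family in $X$.
\item Let $A$ be a non-empty subset of one class. The poset $\{S\in\Sigma\mid S\supset A\}$ is non-empty if $|A|\le d$, and connected if $|A|\le d-1$.
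\end{enumerate}
\end{lemma}
\begin{proof}
The complements of the members of $\Sigma$ are the faces of a simplicial complex, namely the join of the boundaries of the simplices spanned by the classes. This is a $(d-1)$-sphere, which gives (1). In (2), the preimages of the family form a $V$-torsor over a simply connected poset, so they have a section. In (3), the factor belonging to the class $C\supset A$ is replaced by the full simplex on $C\setminus A$. The result is a cone if $A\ne C$, and a $(d-|A|)$-sphere if $A=C$.
\end{proof}

\begin{lemma}[Two points; cf.\ \cite{HKM}]\label{lem:two}
Let $\sim$ and $\sim'$ be equivalence relations on $A$, and let $a\ne b$ be points that are singleton classes for neither. If the relations agree on $A-a$ and on $A-b$, then they are equal.
\end{lemma}
\begin{proof}
Only the pair $\{a,b\}$ is in question. Suppose that $a\sim b$, and choose $e\ne a$ with $e\sim'a$. If $e=b$ we are done. Otherwise $e\sim a\sim b$, so $e\sim'b$, and hence $a\sim'b$. The converse is symmetric.
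\end{proof}

\subsection{Reduction graph and frames}

\begin{notation}
In Subsections 3.2 to 3.4, $M$ is $l$-skeletal and $c$ is a $k$-cycle in $M$ on $P$, with $k\ge l+2$. Let $n+1\le l+1$ be the largest mass of a face, and put $d=k-n\ge2$. Write $\pi_p=\pi_{c_p}$, and call $p$ \emph{heavy} if $\mass(c_p)=n+1$.
\end{notation}

If $p$ is heavy and $q$ reduces $c_p$, then $c_q\delta^p=c_p\delta^q$ has mass $n+1$. By Lemma~\ref{lem:EZ}, in this situation
\begin{equation}\label{eq:edge}
q\text{ is heavy},\qquad p\text{ reduces }c_q,\qquad \pi_p\text{ and }\pi_q\text{ agree on }P-p-q.
\end{equation}
So ``$q$ reduces $c_p$'' defines an undirected graph on the heavy points, the \emph{reduction graph}.

\begin{definition}[Frame]
A \emph{frame} of $c$ is a partition $\pi$ of $P$ into $n+1$ classes such that $\pi_q=\pi|_{P-q}$ for all $q\in Q(\pi)$.
\end{definition}

\begin{proposition}\label{prop:frame}
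A frame exists if $d\ge3$, if $k\le3$, or if $k=4$ and $\C=\Delta$.
\end{proposition}
\begin{proof}
Let $d\ge3$. Take a heavy point $p$. Since $k>n+1$, some $q$ reduces $c_p$. By \eqref{eq:edge}, the partitions $\pi_p$ and $\pi_q$ arise from one partition of $P-p-q$ into $n+1$ classes, by adding $q$, respectively $p$, to a class. Let $\pi$ be the result of adding both. Call $s\in Q(\pi)$ \emph{good} if $\pi_s=\pi|_{P-s}$. Good points are heavy, and $p$ and $q$ are good.

Suppose that $s\in Q(\pi)$, and that $a,b\ne s$ are distinct good points such that neither $\{s,a\}$ nor $\{s,b\}$ is a class of $\pi$. Then $s$ reduces $c_a$. By \eqref{eq:edge}, $a$ reduces $c_s$, and $\pi_s$ agrees with $\pi$ on $P-s-a$. Also $a$ is not a singleton of $\pi|_{P-s}$. The same holds for $b$, so $s$ is good by Lemma~\ref{lem:two}.

As $|P-p-q|\ge n+2$, some $s$ is not a singleton of $\pi|_{P-p-q}$, and this $s$ is good by the criterion. Any other point of $Q(\pi)$ forms a two-element class with at most one of $p,q,s$, so it is good too. Thus $\pi$ is a frame.

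Now let $d=2$. For heavy $p$, the only non-singleton class of $\pi_p$ is a pair, consisting of the neighbours of $p$ in the reduction graph. So this graph is a disjoint union of polygons. A triangle gives a frame whose only non-singleton class is that triangle. A square gives a frame whose non-singleton classes are its two diagonals. This covers $k\le3$.

For $k=4$ and $\C=\Delta$ it remains to exclude a pentagon. Write it as $0,a,a',b',b$, where $0$ is the least point of $P$. The class $\{0,a'\}$ of $\pi_a$ is an interval of $P-a$, so the second point of $P$ is $a$ or $a'$. By symmetry it is also $b$ or $b'$, which is impossible.
\end{proof}

\subsection{Candidate filler and the remaining faces}
Fix a frame $\pi$ and write $Q=Q(\pi)$. We isolate a gluing property and a uniqueness property.
\begin{itemize}
\item[(G)] There is $f\in M(P)$ with $\pi_f=\pi$ and $f\delta^q=c_q$ for all $q\in Q$.
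\item[(U)] Let $Q\subset A\subset P$ and $x,x'\in M(A)$. If each $q\in Q$ reduces both elements and satisfies $x\delta^q=x'\delta^q$, then $x=x'$.
\end{itemize}

\begin{proposition}\label{prop:fill}
If \textup{(G)} and \textup{(U)} hold and $k\ge2n$, then $c$ has a unique filler.
\end{proposition}
\begin{proof}
Take $f$ as in (G), and let $t\notin Q$. Every $q\in Q$ reduces $f\delta^t$ by Lemma~\ref{lem:EZ}(1), and $c_t\delta^q=f\delta^t\delta^q$. Hence $\mass(c_t\delta^q)=\mass(f\delta^t)$ does not depend on $q\in Q$. So if one point of $Q$ reduces $c_t$, then all of them do, and (U) gives $c_t=f\delta^t$.

The partition $\pi_t$ has at most $n+1$ classes on $k\ge n+2$ points, so it has at most $n$ singletons. But $|Q|\ge k-n+1\ge n+1$. So some point of $Q$ reduces $c_t$, and $f$ is a filler.

Let $f'$ be another filler. Some point reduces it, because $k>l$, and so $\mass(f')\le n+1$. Every $q\in Q$ is heavy and therefore reduces $f'$. Now (U) gives $f'=f$.
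\end{proof}

The next lemma brings both properties into a common form.

\begin{lemma}\label{lem:common}\leavevmode
\begin{enumerate}
\item Let $B$ be a transversal of $\pi$, let $u\colon P\to B$ be the retraction along $\pi$, and put $y=c|_B$. Then $y$ is non-degenerate, and for each $S\in\Sigma$ we have $c|_S=y\alpha_S$ for some $\alpha_S$ lying over $u|_S$.
\item In the situation of \textup{(U)}, we have $\pi_x=\pi_{x'}$, and $x=z\alpha$ and $x'=z\alpha'$ for one non-degenerate $z$ and surjections $\alpha,\alpha'$ with the same underlying function.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Each $S\in\Sigma$ lies in some $P-q$ with $q\in Q$, so $c|_S$ has EZ-partition $\pi|_S$. The assertion holds for $S=B$. For $S\subset S'$ in $\Sigma$, it passes from $S'$ to $S$ by restriction. It passes from $S$ to $S'$ by Lemma~\ref{lem:EZ}(2), applied to $c|_{S'}$ and a transversal inside $S$. Since $\Sigma$ is connected, it holds everywhere.

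(2) Lemma~\ref{lem:two} gives $\pi_x=\pi_{x'}$. Apply Lemma~\ref{lem:EZ}(2) to a transversal that avoids some $q\in Q$.
\end{proof}

\begin{proposition}\label{prop:faithful}
For $\C=\Delta$ and $\C=\F$, we have $a_l\le b_l$.
\end{proposition}
\begin{proof}
Let $k>b_l$. Then $k\ge l+2$ and $k\ge2n$. If $d=2$, then $k\le4$, and for $\F$ even $k\le3$. So Proposition~\ref{prop:frame} provides a frame. Morphisms are determined by their underlying functions, so Lemma~\ref{lem:common}(2) gives (U). Lemma~\ref{lem:common}(1) gives (G) with $f=yu$. For $\Delta$, the function $u$ is monotone because $|Q|\ge3$, so that any two points lie in some $P-q$. Now apply Proposition~\ref{prop:fill}.
\end{proof}

\subsection{The Weyl category and the other basic sites}
Let $\Omega=\Delta W[0]$ be the presheaf of signed words. Call a presheaf \emph{$s$-local} if it is $s$-coskeletal and every $s$-cycle has at most one filler. Its elements are then determined by their restrictions to subsets of size at most $s$.

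\begin{lemma}[Quotients of $\Omega$]\label{lem:quot}
Every quotient of $\Omega$ is $3$-local, and reversal acts on it either freely in all degrees or trivially. Moreover, $\Omega$ and $\Omega/\dagger$ are $2$-local.
\end{lemma}
\begin{proof}
In a quotient of $\Omega$, the stabilisers of the images of the positive increasing words form a crossed simplicial subgroup of $\Delta W$, and the quotient consists of its cosets. By the classification there are seven quotients:
\begin{itemize}
\item signed linear orders, signed cyclic orders, and sign functions, on which reversal acts freely;
\item the quotients of these three by reversal;
\item the point.
\end{itemize}
A linear order is a binary relation whose axioms involve three points. A cyclic order is a ternary relation whose axioms involve four points. So the first three quotients are $2$-, $3$- and $2$-local respectively.

Dividing by a free involution preserves $s$-locality for $s\ge2$. To see this, apply Lemma~\ref{lem:sphere} to the partition with one class. By (2), $k$-cycles lift for $k\ge3$. By (1), two elements of degree $k\ge2$ whose faces agree up to the involution have equal faces after the involution is applied, if necessary, to one of them.
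\end{proof}

\begin{lemma}[Degeneracies of one element]\label{lem:structure}
Let $M$ be a $\Delta W$-set and $y\in M(B)$. There are quotients $\Omega_b$ of $\Omega$, for $b\in B$, and a group $V$ of coordinatewise reversals with the following property. For every surjective function $u\colon A\to B$ with fibres $A_b$, the group $V$ acts freely on $\prod_b\Omega_b(A_b)$, and $\alpha\mapsto y\alpha$ induces a bijection
\[
V\backslash\textstyle\prod_b\Omega_b(A_b)\ \cong\ \{y\alpha\mid\alpha\text{ lies over }u\}.
\]
If $M$ is $l$-skeletal and $y$ is non-degenerate of degree $l$, then each $\Omega_b$ is $\Omega$ or $\Omega/\dagger$.
\end{lemma}
\begin{proof}
A morphism over $u$ is a tuple of non-empty signed words. Write $w\equiv_bw'$ if replacing $w$ by $w'$ in position $b$ does not change $y\alpha$. This does not depend on the non-empty words in the other positions, since any non-empty word can be turned into any other by a substitution. The relation $\equiv_b$ is stable under substitution, so it defines a quotient $\Omega_b$.

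Let $V'\subset\{\pm\}^B$ be the group of sign changes that fix $y$. It acts on tuples by reversing coordinates, without changing $y\alpha$. Conversely, suppose that $y\alpha=y\alpha'$ with $\alpha,\alpha'$ over $u$. Their restrictions to a transversal $B'$ differ by a sign change, which must lie in $V'$. After applying it, we may assume that $\alpha|_{B'}=\alpha'|_{B'}$. Restricting to $B'\cup A_b$ then shows that their words in position $b$ are $\equiv_b$-equivalent.

Take $V$ to be the projection of $V'$ to those coordinates $b$ for which reversal acts freely on $\Omega_b$. The last assertion follows from Lemma~\ref{lem:top}, which shows that $w\equiv_bw'$ forces $w'\in\{w,w^\dagger\}$.
\end{proof}

\begin{proposition}\label{prop:weyl}
For $\C=\Delta W$, we have $a_l\le b_l$.
\end{proposition}
\begin{proof}
Let $k>b_l$, so that $k\ge l+3$ and $k\ge2n$. Then $d\ge3$, a frame exists, and $|Q|\ge4$. By Proposition~\ref{prop:fill}, it suffices to check (U) and (G).

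For (U), use Lemmas~\ref{lem:common}(2) and~\ref{lem:structure} to represent $x$ and $x'$ by $w,w'\in\prod_b\Omega_b(A_b)$. For each $q\in Q$ there is a unique $v_q\in V$ with $w\delta^q=v_qw'\delta^q$. Unless $\{q,q'\}$ is a class of $\pi_x$, restriction to $A-q-q'$ gives $v_q=v_{q'}$. As $|Q|\ge3$, all the $v_q$ coincide, and we may assume that they are trivial. Every subset of size at most $3$ misses a point of $Q$, so $w=w'$ by $3$-locality.

For (G), take $y$ and $u$ from Lemma~\ref{lem:common}(1), and let $P_b$ be the classes of $\pi$. By Lemmas~\ref{lem:structure} and~\ref{lem:sphere}(2), the family $(c|_S)_{S\in\Sigma}$ lifts to a compatible family
\[
(w^S_b)_b\in\textstyle\prod_b\Omega_b(S\cap P_b).
\]
Each $\Omega_b$ is $(d-1)$-local. For $d\ge4$ this is Lemma~\ref{lem:quot}. For $d=3$ we have $n=l$, so the last assertion of Lemma~\ref{lem:structure} applies.

Fix $b$. For non-empty $A\subset P_b$ with $|A|\le d$, choose $S\in\Sigma$ containing $A$ and put $w_{b,A}=w^S_b|_A$. By Lemma~\ref{lem:sphere}(3), such an $S$ exists, and the result is independent of $S$ when $|A|\le d-1$. By locality it is then also independent of $S$ when $|A|=d$. By $(d-1)$-coskeletality, these elements glue to some $w_b\in\Omega_b(P_b)$, and $w_b$ restricts to every $w_b^S$. The element $f\in M(P)$ represented by $(w_b)_b$ satisfies (G).
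\end{proof}

\begin{theorem}\label{thm:basic}
For every basic site $\B$, every $l$-skeletal $\B$-set is $b_l$-coskeletal.
\end{theorem}
\begin{proof}
Five sites remain. A representable of the reflexive category restricts to two copies of the corresponding representable of $\Delta$. So restriction to $\Delta$ preserves $l$-skeletality. It does not change cycles or fillers, and Proposition~\ref{prop:faithful} applies.

For the other four, let $j\colon\B\to\Delta W$ be the inclusion and let $M$ be $l$-skeletal. Then the left Kan extension $j_!M$ is $l$-skeletal. By unique factorisation, $(j_!M)(A)$ is a disjoint union of copies of $M(A)$, indexed by the cosets of $\Aut_\B(A)$ in $\Aut_{\Delta W}(A)$. Thus $j_!1$ is a quotient of $\Omega$, and the underlying simplicial set of $M$ is the fibre of $j_!M\to j_!1$ over the trivial coset.

A $k$-cycle in $M$ with $k>b_l$ has a unique filler in $j_!M$, by Proposition~\ref{prop:weyl}. Since $k\ge3$ and $j_!1$ is $3$-local, this filler lies over the trivial coset, and hence in $M$.
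\end{proof}

\subsection{Lifting fillers along the kernel}
We return to an arbitrary skew site $\C$.

\begin{lemma}[Horn filling in an orbit]\label{lem:horn}
Let $K\subset N$ be a simplicial subgroup of length $r$. Let $f=y\phi\in M(A)$ with $\phi$ in $\Delta$, and let $I\subset A$ contain no non-empty fibre of $\phi$. Then for every compatible family $x_q\in(f\delta^q)K_{A-q}$, indexed by $q\in I$, there is $x\in fK_A$ with $x\delta^q=x_q$ for all $q\in I$. If $|I|>r$, then $x$ is unique.
\end{lemma}
\begin{proof}
We use induction on $|I|$; for $I=\emptyset$ take $x=f$. The fibres of $\phi$ are intervals, so some $p\in I$ is adjacent to a point $p'\notin I$ of the same fibre. By induction, some $f\nu$ has the required faces at $I-p$. After acting on the family by the faces of $\nu^{-1}$, we may assume that $x_q=f\delta^q$ for $q\in I-p$.

Let $\sigma\colon A\to A-p$ be the retraction sending $p$ to $p'$. Then $f\delta^p\sigma=f$, so $x=x_p\sigma$ lies in $fK_A$, and $x\delta^p=x_p$. For $q\in I-p$, let $\sigma'\colon A-q\to A-p-q$ be the restriction of $\sigma$. Then
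\[
x\delta^q=x_p\delta^q\sigma'=f\delta^q\delta^p\sigma'=f\delta^q.
\]
This proves existence.

Let $H_S\subset K_S$ be the stabiliser of $f|_S$. Since $\sigma^*$ maps $H_{A-p}$ into $H_A$, the same induction shows that every compatible family $h_q\in H_{A-q}$, for $q\in I$, extends to an element of $H_A$. Suppose that $f\nu$ and $f\nu'$ have the same faces at $I$. Then the elements $d_q(\nu'\nu^{-1})$ form such a family, with an extension $h\in H_A$. If $|I|>r$, Lemma~\ref{lem:faces} gives $\nu'\nu^{-1}=h$, and so $f\nu'=f\nu$.
\end{proof}

\begin{proposition}\label{prop:upper}
Let $k>\max\{b_l,t_l\}$. If $r_l\ge1$, assume also that $k>l+\max\{2,r_l\}$. Then every $k$-cycle in an $l$-skeletal $\C$-set has a unique filler.
\end{proposition}
\begin{proof}
Write $K=K^l$ and $r=r_l$, and let $c$ be a $k$-cycle on $P$ in an $l$-skeletal $\C$-set $M$.

\emph{Step 1: reduction to one $K$-orbit.}
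The orbit sets $M(A)/N_A$ form a $\B$-set $M/N$. This construction preserves colimits and representables, so $M/N$ and $T_l/N$ are $l$-skeletal $\B$-sets. By Theorem~\ref{thm:basic} and the inequality $k>t_l$, the images of $c$ in $M/N$, $T_l$ and $T_l/N$ have unique fillers. The first two fillers both map to the third. So a lift to $M$ of the first can be adjusted by $N_P$ to give $f\in M(P)$ lifting both.

Write $f=y\phi g$, where $y$ is non-degenerate of degree $n\le l$, $\phi$ is a surjection in $\Delta$, and $g$ is an automorphism. The group $\Aut(P)$ acts on $\partial\C[P]$, and hence on cycles, compatibly with fillers. So we may assume that $g=\mathrm{id}$. Then $f=y\phi$ maps to $*$ in $T_l$. It follows that $c_p\in(f\delta^p)K_{P-p}$ for all $p$, and that every filler of $c$ lies in $fK_P$.

\emph{Step 2: the candidate filler.}
Let $\pi$ be the partition of $P$ into the fibres of $\phi$, with $Q=Q(\pi)$ and $\Sigma$ as before. Let $I$ be the complement of a transversal, and put $d=|I|=k-n$. The hypotheses give $d\ge2$ and $d\ge r+1$. By Lemma~\ref{lem:horn}, there is a unique $x\in fK_P$ with $x\delta^q=c_q$ for all $q\in I$. In particular, $c$ has at most one filler.

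For $p\notin I$, the elements $x\delta^p$ and $c_p$ of $(f\delta^p)K_{P-p}$ have the same faces at $I$. If $p\notin Q$, then $I$ contains no non-empty fibre of $\phi\delta^p$, so they are equal by Lemma~\ref{lem:horn}. If $p\in Q$, the same argument applies after one point of the class of $p$ is removed from $I$, provided that $d\ge r+2$.

\emph{Step 3: the case $d=r+1$.}
It remains to show that $x\delta^p=c_p$ for $p\in Q$. Here $r\ge1$, so the hypotheses force $n=l$ and $d\ge3$. Also $l\ge1$, since $r_0=0$.

Let $V$ be the stabiliser of $y$ in $K_{[l]}=N_{[l]}$. For $S\in\Sigma$, the stabiliser of $f|_S$ in $K_S$ is $(\phi|_S)^*V$. Indeed, if $\nu$ stabilises $f|_S$, then Lemma~\ref{lem:top} gives $(\phi|_S)\nu=v(\phi|_S)$ with $yv=y$, and passing to $\B$ shows that $\bar v=\mathrm{id}$. So $(f|_S)K_S$ is the quotient of $K_S$ by a free action of $V$.

By Lemma~\ref{lem:sphere}(2), we can therefore write $c_q=(f\delta^q)\nu_q$ for $q\in Q$, where $\nu_q\in K_{P-q}$ and
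\begin{equation}\label{eq:compat}
d_{q'}\nu_q=d_q\nu_{q'}
\end{equation}
whenever $\{q,q'\}$ is not a class. Lemma~\ref{lem:horn}, applied to the element $\phi$ of $\C[l]$, gives $\nu\in K_P$ with $d_q\nu=\nu_q$ for $q\in I$. Then $x=f\nu$, and it suffices to show that $d_p\nu=\nu_p$ for all $p\in Q$.

Since $|P-p|\ge r+2$, Lemma~\ref{lem:faces} gives the following criterion. We have $d_p\nu=\nu_p$ as soon as there are $r+1$ points $q\in Q-p$ such that $d_q\nu=\nu_q$ and \eqref{eq:compat} holds for the pair $\{p,q\}$.

Suppose that some class has at least three points. The criterion applies to its point outside $I$. We then know the equation at $r+2$ points, and any other point of $Q$ forms a two-element class with at most one of them. So the criterion applies to all of $Q$.

Otherwise $Q$ consists of $d$ classes of size two. For such a class $\{q,q'\}$, the two sides of \eqref{eq:compat} have the same faces at the other $2d-2\ge r+2$ points of $Q$. Applying Lemma~\ref{lem:faces} to $r+1$ of these points shows that the two sides are equal. So \eqref{eq:compat} holds for all pairs, and again the criterion applies to all of $Q$.
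\end{proof}

\subsection{Conclusion}

\begin{theorem}[Main theorem]\label{thm:main}
Let $\C$ be a skew site of type $\B$, for instance $\F$ or any crossed simplicial group. In $\PSh(\C)$ we have $a_{-\infty}=0$, $a_\infty=\infty$, and for $0\le l<\infty$,
\[
a_l=\begin{cases}
\max\{b_l,\ t_l\}&(r_l=0),\\
\max\{2l-1,\ l+2,\ l+r_l,\ t_l\}&(r_l\ge1).
\end{cases}
\]
\end{theorem}
\begin{proof}
We have $a_l\ge t_l$ because $T_l$ is $l$-skeletal. The other lower bounds are Lemmas~\ref{lem:lowerbasic} and~\ref{lem:lowerkernel}, and the upper bound is Proposition~\ref{prop:upper}. In the second case we use that $\max\{b_l,l+2\}=\max\{2l-1,l+2\}$.
\end{proof}

\begin{corollary}\label{cor:main}
Let $r$ be the length of the kernel $N$.
\begin{enumerate}
\item If $r=0$, then $a_l=b_l$ for all $l\ge0$.
\item If $1\le r<\infty$, then $a_l$ is finite for all finite $l$, and $a_l=\max\{2l-1,l+2,l+r\}$ for $l\ge r$.
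\item If $r=\infty$, then $a_l=\infty$ for all $l\ge0$.
\end{enumerate}
Consequently, for $L\ge3$, we have $a_l=2l-1$ for all $l\ge L$ if and only if $r<L$. The Aufhebung agrees with that of simplicial sets at every level if and only if $N$ is constant and $\B$ is simplicial or reflexive.
\end{corollary}
\begin{proof}
Let $l\ge r$. Then $N$ is generated in degrees at most $l$, so $K^l=N$. The group $\Aut(A)$ acts transitively on $T_l(A)$, and its normal subgroup $N_A$ fixes $*$. Hence $N_A$ acts trivially and $T_l=T_l/N$, so that $t_l\le b_l$ by Theorem~\ref{thm:basic}. Now (1) and (2) follow from Theorem~\ref{thm:main} and the monotonicity of $a_l$.

For (3), let $1\ne h\in\Mo_m(N)$ with $m\ge2$. Either $h$ or $d_mh$ is a non-trivial element all of whose faces are trivial. Since $N$ acts freely on the $0$-skeletal object $\C[0]$, fillers in $\C[0]$ fail to be unique in arbitrarily high degrees.

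The final assertions follow because $a_r=\max\{2r,r+2\}$ when $1\le r<\infty$.
\end{proof}

\begin{example}\leavevmode
\begin{enumerate}
\item The cyclic, dihedral, paracyclic and quaternionic categories have constant kernels, as do $\Delta S$ and $\Delta W$. For all of them $a_l=\max\{l+2,2l-1\}$.
\item The kernel of the braid crossed simplicial group consists of the pure braid groups, and its face maps delete strands. Non-trivial Brunnian braids exist on any number $\ge2$ of strands, so $a_l=\infty$ for all $l\ge0$.
\item Let $\C$ be the crossed simplicial group of simplicial type whose kernel is the Eilenberg--Mac Lane simplicial group $K(\Gamma,r)$, where $\Gamma\ne0$ is abelian and $r\ge2$. For $l<r$, the group $K^l$ is trivial and $T_l=K(\Gamma,r)$, so $t_l=r+1$. Hence
\[
a_l=\begin{cases}
\max\{2l-1,r+1\}&(0\le l<r),\\
2l&(l=r),\\
2l-1&(l>r).
\end{cases}
\]
So the last deviation from $2l-1$ can occur at an arbitrarily high level.
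\end{enumerate}
\end{example}

\end{document}
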